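\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\medskip\noindent\textbf{Remark}.}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\git}{/\!\!/}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
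\DeclareMathOperator{\rk}{rk}

\title[Plane sheaves and matrix invariants]{Moduli spaces of sheaves on the projective plane as compactifications of matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli space $M_H(v)$ of semistable sheaves on $\PP^2$ of given positive rank and large discriminant contains the whole variety of $g$-tuples of $n\times n$ matrices up to conjugation, as the complement of two prime divisors. It contains an open affine space exactly when $v$ is primitive.
\end{abstract}

\maketitle

\section{Introduction.}

Let $H$ be the class of a line in the complex projective plane, and let $M_H(v)$ be the moduli space of Gieseker semistable sheaves of topological type $v=(r,c_1,ch_2)$ with $r>0$. Put $\mu=c_1/r$ and $\Delta=\mu^2/2-ch_2/r$. Write $v=nv_0$ with $v_0$ primitive in $K(\PP^2)$, and put $g=1-\chi(v_0,v_0)$. In this paper we identify a large open subset of $M_H(v)$.

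The birational geometry of $M_H(v)$ has been described in two ways. One compares its projective models with each other. Following the work \cite{ABCH} on Hilbert schemes, Bertram, Martinez and Wang \cite{BMW} showed that $M_H(v)$ is a Mori dream space and related its minimal model program to Bridgeland wall-crossing. This picture was completed in \cite{CHW} and \cite{LZ}.

The other describes the function field. By a theorem of Schofield \cite{Sch2}, which extends work of Katsylo \cite{Kat} and others, $M_H(v)$ is birational to the variety of matrix invariants
$$\Mat_n^g\git\GL_n=\operatorname{Spec}\C[\Mat_n^g]^{\GL_n},$$
where $\GL_n$ acts by simultaneous conjugation. This variety is known to be rational for $n\le 4$ and stably rational for $n$ dividing $420$ (see the summary in \cite[\S4.2]{BPT}), and Belmans \cite{Bel} has recently proved rationality for $n=5$.

Schofield's map is obtained from a sequence of genericity assumptions. It comes with no description of the locus where it is an isomorphism, and it says nothing about strictly semistable sheaves. At the opposite extreme, Luna's slice theorem shows that the same variety is an \'etale local model for $M_H(v)$ at a point $E^{\oplus n}$. One may ask whether both facts come from a single open immersion. In rank one they do, because the Hilbert scheme has a cell decomposition \cite{ES}. That argument does not carry over to higher rank, where the torus fixed points are no longer isolated.

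Here is what we prove.

\begin{theorem}\label{main}
For every $r\ge1$ there is a constant $C(r)$ such that the following holds for every topological type $v=nv_0$ of rank $r$ with $\Delta\ge C(r)$.
\begin{enumerate}
\item There are two prime divisors $D_1,D_2$ on $M_H(v)$, forming a basis of $\Pic M_H(v)$, such that
$$M_H(v)\setminus(D_1\cup D_2)\cong \Mat_n^g\git\GL_n .$$
Over this open set the stack of semistable sheaves is $[\Mat_n^g/\GL_n]$.
\item $M_H(v)$ has an open subset isomorphic to an affine space if and only if $n=1$. If $n$ is not squarefree, it does not even have an open subset isomorphic to a torus.
\end{enumerate}
\end{theorem}

Thus in each rank all but finitely many of the smooth weak Fano varieties of \cite{BMW} on $\PP^2$ are compactifications of affine space. For $n>1$, the whole variety of matrix invariants, with all its singular strata, is Zariski open in $M_H(v)$.

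The theorem has two limitations. It does not decide whether $M_H(v)$ is rational for any new value of $n$. Also, our proof needs the lower bound on $\Delta$, and we do not know whether (1) holds without it.

We look for the sheaves that attract a general sheaf under a general one-parameter subgroup of the torus of $\PP^2$. They are found by two Euclidean algorithms: one on rank and degree, carried out on the plane minus a point, and one on rank and Euler characteristic. When an algorithm stops early it leaves a quiver, which has a new torus of symmetries, and we start again. Stability is proved by extending quiver semi-invariants to sections of determinant line bundles, which is possible because the Picard rank of $M_H(v)$ is two.

Several ingredients are borrowed. Attracting sets are due to Bia\l ynicki-Birula \cite{BB}. For quiver moduli, torus fixed points and their attracting sets were studied by Weist \cite{W}, Kinser and Weist \cite{KW}, and Boos and Franzen \cite{BF}, and Proposition \ref{quiver} is in that spirit. Euclidean reductions underlie the birational results \cite{Sch1,Sch2}.

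The paper is arranged as follows. Section 2 collects what we need about sheaves and quivers. In section 3 we produce open substacks from equivariant objects. Section 4 describes the Euclidean algorithm and applies it to quivers with two vertices. In section 5 we apply it to sheaves and prove Theorem \ref{main}. Section 6 contains two examples.

\section{Preliminaries}

\subsection{The Gieseker moduli}
We identify $K(\PP^2)$ with $\Z^3$ by rank, degree and Euler characteristic. For classes of positive rank, Riemann--Roch reads
\begin{equation}\label{RR}
\chi(v,v')=\sum_q(-1)^q\dim\Ext^q=rr'\left(\tbinom{\mu'-\mu+2}{2}-\Delta-\Delta'\right).
\end{equation}
Let
$$\fP(v)\supset\fM^\mu(v)\supset\fM^{ss}(v)$$
be the stacks of torsion free sheaves of type $v$ with $\mu_{\max}-\mu_{\min}\le1$, of $\mu$-semistable sheaves, and of Gieseker semistable sheaves. A sheaf in $\fP(v)$ has $\Ext^2(E,E)=\Ext^2(E,E(-1))=0$. Hence these stacks are smooth, and they are irreducible when non-empty \cite{HiL}.

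If $\Delta>1$, then $M_H(v)$ is non-empty, normal and locally factorial, its strictly semistable locus has codimension at least two, and the determinant line bundles give an isomorphism $\Z^2\cong v^\perp\to\Pic M_H(v)$. These results are due to Dr\'ezet and Le Potier \cite{DLP,D}.

\begin{lemma}\label{codim}
If $\Delta\ge r+1$, the sheaves that are not stable have codimension at least two in $\fP(v)$. Each of the three stacks above then has Picard group of rank at most $3$.
\end{lemma}

\begin{proof}
A sheaf in $\fP(v)$ that is not stable has a filtration with at least two semistable factors, of types $v_i$, whose slopes are non-increasing and differ by at most $1$. All $\Ext^2$ groups between the factors vanish. So such filtered sheaves form a stack of dimension $-\sum_{i\ge j}\chi(v_i,v_j)$. We have $\Delta_i\ge0$ by Bogomolov's inequality, and $\sum r_i\Delta_i\ge r\Delta$. By (\ref{RR}) the codimension is at least
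$$-\sum_{i<j}\chi(v_i,v_j)\ge\sum_{i<j}r_ir_j(\Delta_i+\Delta_j-1)\ge r\Delta-\frac{r^2}{2}\ge2 .$$
The stable sheaves form a $\mathbb{G}_m$-gerbe over an open subset of $M_H(v)$, which gives the bound on the rank.
\end{proof}

\subsection{Quiver moduli}
For a quiver $Q$, let $\Rep(Q,d)$ be the space of representations on fixed vector spaces $W_i$ of dimensions $d_i$, and let $G_d=\prod\GL(W_i)$. A linear form $\theta$ with $\theta(d)=0$ defines a line bundle
$$L_\theta=\bigotimes_i(\det W_i)^{-\theta(i)}$$
on $[\Rep(Q,d)/G_d]$, whose sections are the semi-invariants of weight $\theta$. By King's theorem \cite{K}, some section of a positive power of $L_\theta$ is non-zero at $W$ if and only if $W$ is $\theta$-semistable, that is, $\theta(W')\le0$ for all $W'\subset W$.

Suppose $Q$ has two vertices and arrows from $1$ to $2$. Then stability always refers to a form $\theta$ that is positive on the first vertex, or equivalently to the slope $d_1/d_2$. Let $K_m$ be the quiver with $m\ge1$ such arrows and no others. We call $(a,b)$ \emph{imaginary} if $a^2+b^2-mab\le0$. We use the following standard facts \cite{Kac,K}.
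\begin{enumerate}
\item If $(a,b)$ is imaginary, semistable representations exist and there is no dense orbit.
\item Otherwise the general representation is $R^{\oplus a'}\oplus R'^{\oplus b'}$ with $a',b'\ge0$. Here $R$ and $R'$ are stable, their dimension vectors form a basis of $\Z^2$, and $\Ext^1(R\oplus R',R\oplus R')=0$.
\end{enumerate}

On a bounded family of sheaves on $\PP^2$, and for $t\gg0$, the functor
$$E\mapsto (V_0,V_1,V_2),\qquad V_i=H^0(E(t+i)),$$
takes values in modules over the Beilinson algebra and preserves all $\Ext$ groups. It identifies the stack of $t$-regular sheaves with an open substack of the stack of modules. We use it to treat sheaves and quiver representations together.

\subsection{Determinant line bundles}
Every linear form $\theta$ on $K(\PP^2)$ is an integral combination of the forms $\chi(E(t+i))$. If $\theta(v)=0$, the formula above therefore defines a determinant line bundle $L_\theta$ on $\fP(v)$. We will use the forms
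$$\theta_1(E')=r\,c_1(E')-c_1\rk(E'),\qquad\theta_0(E')=r\chi(E')-\chi(v)\rk(E').$$
The bundle $L_{\theta_1}$ defines the map to the Donaldson--Uhlenbeck space. A positive power of it is globally generated on $\fM^\mu(v)$ \cite[\S8.2]{HL}.

\begin{lemma}\label{HM}
Let $f$ be a section of $L_\theta$ on an open substack $\fM\subset\fP(v)$, and suppose $f(E)\ne0$. If $E'\subset E$ and $E'\oplus E/E'$ lies in $\fM$, then $\theta(E')\le0$.
\end{lemma}

\begin{proof}
Pull $f$ back along the degeneration $[\A^1/\mathbb{G}_m]\to\fM$ of $E$ to $E'\oplus E/E'$. The result is a non-zero section that vanishes to order $-\theta(E')$ at the origin.
\end{proof}

For $\fM=\fP(v)$ or $\fM^\mu(v)$, the lemma applies to the terms of the Harder--Narasimhan filtration of $E$.

\section{Graded objects and their attracting sets}

Let $T$ be either the torus of $\PP^2$ or the torus that rescales the arrows of a quiver. Fix an injective homomorphism from its character group to $\mathbb{R}$, and regard weights as real numbers. We call $T$-equivariant objects \emph{graded}. For graded $E$ and $F$ we write $\Ext^q(E,F)_u$ for the weight spaces, and $E\sh u$ for the tensor product of $E$ with the character $u$. Stability always refers to the object with its grading forgotten.

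\begin{definition}
A \emph{system} is a sequence of graded objects $X_1,\dots,X_l$ such that $\Ext^q(X_i,X_j)_u=0$ for all $q,i,j$ and all $u\le0$, with two exceptions: $\Hom(X_i,X_i)_0=\C$, and $\Ext^1(X_i,X_j)_0$ may be any finite dimensional space when $i<j$. The \emph{quiver} $Q$ of the system has $\dim\Ext^1(X_i,X_j)_0$ arrows from $i$ to $j$.
\end{definition}

The iterated graded extensions of the $X_i$ form an abelian length category whose simple objects are the $X_i$ \cite{Ri}. Its $\Ext^1$ is the graded $\Ext^1$. Its $\Ext^2$ embeds in the graded $\Ext^2$, and so vanishes. Hence there is an exact equivalence $\Phi$ from the representations of $Q$ to this category, and
\begin{equation}\label{ext}
\Ext^q(\Phi W,\Phi W')_u=\begin{cases}0&u<0,\\ \Ext^q_Q(W,W')&u=0.\end{cases}
\end{equation}
When the $X_i$ are modules, $\Phi$ is the tensor product with a bimodule that is projective over $\C Q$. Thus the $\Phi W$, for $W\in\Rep(Q,d)$, form a family of modules on fixed graded spaces $V_i$, each of which is a sum of copies of the $W_j$.

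\subsection{Attracting sets}
Fix a system of sheaves on $\PP^2$ or of quiver representations. Let $\fM$ be a $T$-invariant open substack of the stack of sheaves or representations, on which $\Ext^2(E,E)=0$. Let $G\subset G_d$ be reductive. Let $S$ be a smooth $G$-variety with an equivariant map $s\mapsto W_s$ to $\Rep(Q,d)$ that makes $[S/G]$ an open substack of $[\Rep(Q,d)/G_d]$. Assume that $E_s=\Phi W_s$ lies in $\fM$ for all $s$.

Put $C^0=\bigoplus\End(V_i)$. Let $C^1$ be the space of all maps along the arrows, and let $C^2$ be the target of the relations, which is zero for a quiver. The module structure $\varphi_s\in C^1$ of $E_s$ has weight zero, and $\Ext^\bullet(E_s,E_s)$ is the cohomology of a graded complex $C^0\to C^1\to C^2$. Denote the parts of positive weight by a subscript $+$, and put
$$S^+=\{(s,\xi)\in S\times C^1_+ : \varphi_s+\xi\text{ satisfies the relations}\}.$$
The unipotent group $U=1+C^0_+$ and the group $G^+=G\ltimes U$ act on $S^+$. Choose a one-parameter subgroup $\tau$ of $T$ that is positive on all the weights of $C^\bullet_+$. It contracts $S^+$ onto $S$, compatibly with its action on $\fM$.

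\begin{prop}\label{attract}
\begin{enumerate}
\item The map $S^+\to S$ is a Zariski locally trivial bundle of affine spaces, and $\fU=[S^+/G^+]$ is an open substack of $\fM$.
\item Suppose that $S$ is affine and $\Hom(E_s,E_s)_+=0$ for all $s$. Then $\fU=[N/G]$, where $N$ is a $G$-equivariant vector bundle on $S$ with $N\oplus C^0_+\oplus C^2_+\cong C^1_+$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Ext^2=0$, the differential $C^1_+\to C^2_+$ of the equations of $S^+$ is surjective along $S$. Let $Z\subset S\times C^1_+$ be its kernel. The map $S^+\to S$ is smooth along $S$, hence everywhere by contraction. Over an affine open subset of $S$, lift a homogeneous basis of the conormal bundle of $S$ to homogeneous functions. This gives an isomorphism $S^+\cong Z$ whose differential along $S$ is the identity. If $S$ is affine, we can instead split the map onto the conormal bundle equivariantly for $G\times\mathbb{G}_m$, and get a global equivariant isomorphism.

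All points of $S^+$ lie in $\fM$, because $\fM$ is open and $T$-invariant. By (\ref{ext}), the map $\fU\to\fM$ induces isomorphisms on infinitesimal automorphisms and deformations along $S$. So it is \'etale there, and everywhere by contraction.

Let $h\in C^0$ be an isomorphism between the modules $(s,\xi)$ and $(s',\xi')$. Its component of least weight is a homomorphism $E_s\to E_{s'}$. By (\ref{ext}), $h$ has no component of negative weight, and the same holds for $h^{-1}$. Hence the weight zero part of $h$ is a graded isomorphism $E_s\to E_{s'}$, which comes from $G$. Thus $h\in G^+$. An \'etale morphism that is fully faithful on points is an open immersion, which proves (1).

In (2), the trivial bundle with fiber $C^0_+$ is a subbundle of $Z$. Let $N$ be a graded $G$-invariant complement, viewed as a subvariety of $S^+$. The action map $U\times N\to S^+$ is $\tau$-equivariant and is an isomorphism on the normal bundles of $S$. Both sides are contracted to $S$, so it is an isomorphism by the graded Nakayama lemma. Hence $[S^+/G^+]=[N/G]$. Finally $C^1_+\cong Z\oplus C^2_+$, because $S$ is affine and $G$ is reductive.
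\end{proof}

\begin{lemma}\label{hartogs}
Suppose that $\fM$ is irreducible, that all $d_i>0$, that $G=G_d$, and that $S\subset\Rep(Q,d)$ is open with complement of codimension at least two. Then $\fM\setminus\fU$ contains at most $\rk\Pic\fM-l$ prime divisors. For a linear form $\theta$ vanishing on the class of $E_s$, every semi-invariant of weight $\theta\circ\Phi$ defines a section of $L_\theta$ on $\fU$.
\end{lemma}

\begin{proof}
The variety $S^+$ has trivial Picard group and only constant units. So $\Pic\fU$ is the character group $\Z^l$ of $G^+$. Restriction $\Pic\fM\to\Pic\fU$ is surjective, and the prime divisors in the complement are linearly independent elements of its kernel. For the last assertion, pull the semi-invariant back along $S^+\to S$.
\end{proof}

\subsection{Charts}
\begin{definition}
A $\GL_n$-equivariant vector bundle $N$ on an affine variety is \emph{stably free} if $N\oplus\Mat_n^i\cong\Mat_n^j$ for some $i,j$. We call $j-i$ its \emph{length}. A \emph{tower} is a $\GL_n$-variety obtained from a point by repeatedly taking the total space of a stably free bundle.

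A \emph{chart}, for a class that is $n$ times a primitive class, is an open substack $[N/\GL_n]$ of the stack of objects of that class, where $N$ is a tower and the family over $N$ lives on fixed vector spaces that are sums of copies of $\C^n$. A chart is \emph{semistable} if all its points are.
\end{definition}

In the next proposition the objects are either sheaves on $\PP^2$ of positive rank, or representations of a quiver with two vertices. In both cases the semistable objects whose classes lie on a given ray form an abelian category on which $\Ext^2$ vanishes. Their stacks are irreducible, and those of primitive class are stable.

\begin{prop}\label{transfer}
Consider a system whose classes are part of a basis of the lattice of classes. Let $[S/\GL_n]$ be a chart of dimension vector $d=nd_0$ for its quiver, and suppose that $\Phi W_s$ is semistable for all $s\in S$. Suppose also that one of the following holds:
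\begin{enumerate}
\item $l=1$;
\item $\Phi W$ is semistable for infinitely many non-isomorphic $W$ of dimension vector $d_0$.
\end{enumerate}
Then the class of $\Phi W_s$ has a semistable chart $[N/\GL_n]$, where $N$ is a stably free bundle over $S$.
\end{prop}

\begin{proof}
Let $\fM$ be the stack of semistable objects. The spaces $C^q_+$ are sums of copies of $\Mat_n$. By Proposition \ref{attract} it is enough to prove that $\Hom(E,E)_u=0$ for $E=E_s$ and $u>0$. In case (1) this is clear, since $E=X_1^{\oplus n}$ with $X_1$ stable.

In case (2), suppose there is a non-zero graded map $E\sh u\to E$. Write its image as $I\sh u$, so that $I$ is a graded quotient of $E$. Then $I$ is semistable, and its class corresponds to $jd_0$ for some $j>0$. As $\Ext^2$ vanishes, the map
$$\Ext^1(E,E)\to\Ext^1(I\sh u,I)$$
is surjective. By (\ref{ext}), all weights of $\Ext^1(I,I)$ are therefore at least $u$, and so are positive. Form the variety $S^+$ for the single object $I$. Its map to the stack of semistable objects is smooth at $I$. Hence there is a non-empty open set of objects $E'$ for which the family $\tau(t)E'$ specializes to $I$ at $t=0$.

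The objects in (2) are stable, and by Proposition \ref{attract}(1) they remain non-isomorphic when the gradings are forgotten. So one of them, say $X$, satisfies $\Hom(I,X)=0$. Let $S'\subset\Rep(Q,jd_0)$ be the open set where $\Phi W$ is semistable and $\Hom(I,\Phi W)=0$. It is non-empty, as $X^{\oplus j}$ shows. By Proposition \ref{attract}(1), there is a second non-empty open set of objects $E'$ for which $\tau(t)E'$ specializes to $\Phi W$ for some $W\in S'$.

We may use the same $\tau$ for both open sets, and they meet by irreducibility. Then $I$ and some $\Phi W$ with $W\in S'$ are limits of the same family over $\mathbb{G}_m$. Semicontinuity gives $\Hom(I,\Phi W)\ne0$, a contradiction.
\end{proof}

\section{The Euclidean algorithm}

We will use the following procedure three times. Each time there is a lattice $\Gamma$ of rank two of classes of objects, with a slope function. Semistable objects of primitive class are stable, and a stable object has no non-zero map to one of smaller slope.

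\begin{definition}
A \emph{pair} for $\gamma\in\Gamma$ is a system $(A,B)$ of stable objects such that $A$ has larger slope than $B$, their classes form a basis of $\Gamma$, the number $m=\dim\Ext^1(A,B)_0$ is positive, and $\gamma=a[A]+b[B]$ with $a,b>0$. The pair is \emph{imaginary} if $(a,b)$ is imaginary for $K_m$.
\end{definition}

Suppose that the pair is not imaginary, and let $R^{\oplus a'}\oplus R'^{\oplus b'}$ be the general representation of dimension vector $(a,b)$, with $R$ of larger slope. Put $A'=\Phi R$ and $B'=\Phi R'$. Consider two conditions.
\begin{enumerate}
\item[(E1)] Those of $A',B'$ that occur with positive multiplicity are semistable.
\item[(E2)] If both occur, then $\Ext^2(A',B')=0$, and $\Ext^1(A',B')$ is non-zero and has a least weight.
\end{enumerate}

\begin{lemma}\label{euclid}
Assume (E1) and (E2). Then either $\gamma$ is a multiple of the primitive class of a stable object $X$ that is a system by itself, or there is a pair for $\gamma$ with smaller $a+b$.
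\end{lemma}

\begin{proof}
The objects in (E1) have primitive classes, so they are stable. If only one occurs, it is a system by (\ref{ext}).

Suppose both occur. Then $\Hom(A',B')=0$ by stability, and by (\ref{ext}) the least weight $u$ of $\Ext^1(A',B')$ is positive. Replace $B'$ by $B'\sh{-u}$. The least weight of $\Ext^1(A',B')$ becomes $0$. The weights of $\Ext^\bullet(B',A')$ were non-negative, and they become positive. So we have a new pair, with multiplicities $(a',b')$. The representations $R,R'$ are not both simple, because $m\ge1$. Hence $a'+b'<a+b$.
\end{proof}

If (E1) and (E2) hold at every step, the algorithm therefore ends with a single object $X$ or with an imaginary pair.

\begin{prop}\label{quiver}
Let $Q$ be $K_s$ with $s\ge1$, or $K_s$ with one loop added at the second vertex. Let $d$ be a dimension vector with positive entries for which semistable representations exist. Then $d$ has a semistable chart. It is the non-vanishing locus of a semi-invariant whose weight is positive on the first vertex.
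\end{prop}

\begin{proof}
We use induction on $d_1+d_2$. Let $T$ rescale the arrows independently. Order its characters so that the loop, if there is one, gives a self-extension of positive weight. After a shift, the two simple representations form a pair for $d$ with $m=1$, which is not imaginary.

For any pair, $\Phi$ preserves semistability. Indeed, for a dimension vector with positive entries, apply Lemma \ref{hartogs} with $\fM$ the stack of all representations of $Q$. Its Picard group has rank two, so $\fM\setminus\fU$ contains no divisor. The semi-invariants of $K_m$ thus extend to semi-invariants of $Q$, and King's theorem applies. This gives (E1).

If $\Ext^1(A',B')$ were zero, every representation of dimension vector $d$ would have a subrepresentation of class $a'[A']$ \cite[Theorem 3.3]{Sch0}, and none would be semistable. This gives (E2).

If the algorithm ends with a single object, apply Proposition \ref{transfer}(1) with $S$ a point. Otherwise it ends with an imaginary pair with $a+b<d_1+d_2$. By induction $K_m$ has a semistable chart for $(a,b)$, and Proposition \ref{transfer}(2) applies.

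The preimage of the chart in $\Rep(Q,d)$ is the affine variety $G_d\times^{\GL_n}N$. So its complement is the zero locus of a semi-invariant $f$. Representations whose arrows from $1$ to $2$ all vanish are unstable. Hence $f$ has positive degree in these arrows, which gives the sign of its weight.
\end{proof}

\section{Matrix invariants as open subsets of $M_H(v)$}

Let $T$ be the torus of $\PP^2$, and let $p$ be the fixed point whose two tangent weights $\alpha,\beta$ are positive. The invariant chart $\A^2\ni p$ has coordinates $x,y$ of weights $-\alpha,-\beta$. Put $Y=\PP^2\setminus\{p\}$ and $e=\gcd(r,c_1)$. We assume $\Delta\ge r+2$, and will enlarge this bound twice.

A graded vector bundle $F$ on $Y$ extends uniquely to a graded vector bundle $\bar F$ on $\PP^2$, and we call $F$ stable if $\bar F$ is $\mu$-stable. We have $H^2(Y,F)=0$ and an exact sequence
$$0\to H^1(\PP^2,\bar F)\to H^1(Y,F)\to H^2_p(\bar F)\to H^2(\PP^2,\bar F)\to0,$$
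where $H^2_p(\bar F)\cong\bar F|_p\otimes x^{-1}y^{-1}\C[x^{-1},y^{-1}]$. So for $F\neq0$ the space $H^1(Y,F)$ is non-zero, and its part of weight below any given bound is finite dimensional.

\subsection{Truncation}
Let $F_u$ be the weight $u$ part of $\Gamma(\A^2,\bar F)$. For a weight $w$, let $F^-\subset\bar F$ be the subsheaf that agrees with $F$ on $Y$ and has sections $\bigoplus_{u<w}F_u$ on $\A^2$. It has finite colength. We say that $w$ is \emph{low} for $F$ if all weights of $H^2_p(\bar F)$ are greater than $w$.

\begin{lemma}\label{truncate}
Let $F_1,\dots,F_l$ be a system of vector bundles on $Y$, and let $w$ be low for each of them. Then $\OO_p\sh w,F_1^-,\dots,F_l^-$ is a system on $\PP^2$. Its quiver is obtained from the given one by adding a vertex $0$ with $\dim(F_i)_w$ arrows to the vertex $i$.
\end{lemma}

\begin{proof}
On $\A^2$, the sheaf $F_i^-$ has a graded free resolution whose generators have weights less than $w$. So $\RHom(F_i^-,J)$ has positive weights whenever $J$ is supported at $p$ and has weights at least $w$. This applies to $J=\OO_p\sh w$. It also applies to the local cohomology modules
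$$H^1_p(F_j^-)=\bar F_j/F_j^-,\qquad H^2_p(F_j^-)=H^2_p(\bar F_j).$$
Hence restriction $\Ext^q_{\PP^2}(F_i^-,F_j^-)_u\to\Ext^q_Y(F_i,F_j)_u$ is bijective for $u\le0$.

For $J$ as above, the weight $u$ part of $\RHom(\OO_p\sh w,J)$ is the Koszul complex
$$J_{u+w}\to J_{u+w-\alpha}\oplus J_{u+w-\beta}\to J_{u+w-\alpha-\beta}.$$
It vanishes for $u<0$ and is $J_w$ in degree zero for $u=0$. Apply this to $\OO_p\sh w$ and to the two local cohomology modules. In weights $u\le0$ we find only the scalar endomorphisms of $\OO_p\sh w$, and $\Ext^1(\OO_p\sh w,F_j^-)_0=(F_j)_w$.
\end{proof}

We write $\Phi^-$ for the functor of this new system. The arrows leaving the vertex $0$ combine to a map
$$\kappa:W_0\to\bigoplus_i(F_i)_w\otimes W_i .$$
The sheaf $\Phi^-W$ is locally free on $Y$. Its torsion is a sum of copies of $\OO_p\sh w$, so it is torsion free exactly when $\kappa$ is injective. If $k=\dim W_0$ is smaller than the dimension of the target of $\kappa$, injectivity fails in codimension at least two.

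\subsection{Rank and degree}
We first run the algorithm for vector bundles on $Y$. The lattice is that of ranks and degrees, and $\gamma=(r,c_1)$.

If $\mu$ is an integer, $X=\OO(\mu)$ is a system and there is nothing to do. Otherwise let $j=\lfloor\mu\rfloor$, and linearize line bundles so that their fibers at $p$ have weight zero. The weights of $H^0(Y,\OO(1))$ are $0,-\alpha,-\beta$. The least weight of $H^1(Y,\OO(i))$ is $\alpha+\beta$ for $|i|\le1$. Therefore
$$\bigl(\OO(j+1),\ \OO(j)\sh{-\alpha-\beta}\bigr)$$
is a pair for $\gamma$. All bundles that arise from it are iterated extensions of $\OO(j)$ and $\OO(j+1)$ on $Y$, so their Harder--Narasimhan slopes lie in $[j,j+1]$. Condition (E2) always holds on $Y$. The next lemma gives (E1).

\begin{lemma}\label{slope}
Let $(A,B)$ be a pair that arises in this way.
\begin{enumerate}
\item Let $w$ be low for $A$ and $B$. Let $(k,a,b)$ have positive entries, with $k<a\dim A_w+b\dim B_w$, and suppose that the corresponding class $v'$ has $\Delta(v')\ge\rk(v')+1$. If $W$ has this dimension vector, has $\kappa$ injective and is $\theta$-semistable, then some section of a positive power of $L_\theta$ on $\fP(v')$ is non-zero at $\Phi^-W$.
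\item The functor $\Phi$ sends semistable representations of $K_m$ to $\mu$-semistable bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes of $\OO_p,A^-,B^-$ form a basis of $K(\PP^2)$, so linear forms on dimension vectors are the same as linear forms on $K(\PP^2)$. Apply Lemma \ref{hartogs} to $\fM=\fP(v')$, with $S$ the locus where $\kappa$ is injective. By Lemma \ref{codim}, the complement of $\fU$ contains no divisor. So all semi-invariants extend to $\fP(v')$, which proves (1).

For (2), we may assume that the dimension vector $(a,b)$ has positive entries. Choose $w\ll0$ with $A_w\neq0$ and $B_w\ne0$, take $k=1$, and take any $\kappa\ne0$. The resulting representation is $\theta_1$-semistable. By (1) and Lemma \ref{HM}, the corresponding sheaf is $\mu$-semistable. Its restriction to $Y$ is the bundle in question.
\end{proof}

So the algorithm ends with an imaginary pair $(A,B)$ with multiplicities $(a,b)$, or with a single stable bundle $X$ with multiplicity $e$. The outcome depends only on $(r,c_1)$. In the two cases, put $F=A^{\oplus a}\oplus B^{\oplus b}$ and $F=X^{\oplus e}$ respectively.

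As $w$ decreases, $\chi(F^-)$ tends to $-\infty$, by jumps of size $\dim F_w$. Up to twisting there are only $r$ values of $c_1$. So once $\Delta$ exceeds a bound depending only on $r$, there is a low weight $w$ such that
\begin{equation}\label{cut}
v=[F^-]+k[\OO_p],\qquad 0\le k<\dim F_w .
\end{equation}
We fix this $w$ and $k$. Note that $n=\gcd(e,k)$.

\subsection{The case of an imaginary pair}

\begin{prop}\label{caseone}
If the algorithm on $Y$ ends with an imaginary pair, then $v$ has a semistable chart.
\end{prop}

\begin{proof}
Let $Q$ be the quiver of the system $\OO_p\sh w,A^-,B^-$. By Proposition \ref{quiver}, the quiver $K_m$ has a semistable chart $[N_1/\GL_e]=\{f_1\ne0\}$ for $(a,b)$. The weight of $f_1$ is a positive multiple of $\theta_1$.

Suppose first that $k>0$. The tower $N_1$ is not a point, because $(a,b)$ is imaginary. Its first non-trivial stage is a sum of copies of $\Mat_e$. So $N_1$ is obtained from $\Mat_e$ by repeatedly taking stably free bundles. Put $s=\dim F_w/e$. The representations of $Q$ of dimension vector $(k,a,b)$ with $f_1\ne0$ form the stack
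\begin{equation}\label{stack}
\bigl[\bigl(N_1\times\Hom(\C^k,(\C^e)^{s})\bigr)\big/\bigl(\GL_k\times\GL_e\bigr)\bigr].
\end{equation}
Through $N_1\to\Mat_e$, it maps to the stack of representations of dimension vector $(k,e)$ of $K_s$ with a loop.

A general such representation is semistable. Indeed, the loop has only finitely many invariant subspaces $W'$. If $\dim W'=e'$, a general $k$-plane meets $(W')^s$ in dimension $\max(0,k-s(e-e'))\le ke'/e$. Proposition \ref{quiver} therefore gives a chart $[N_2/\GL_n]=\{f_2\ne0\}$ for this quiver. On it, $\C^e$ is a sum of copies of $\C^n$, so $\Mat_e$ is a sum of copies of $\Mat_n$. Hence its preimage in (\ref{stack}) is a chart for $Q$.

For $i\gg0$, the product $f_2f_1^i$ is a semi-invariant of $Q$ that does not vanish on this chart. On the lattice $\ker\theta_1$, the weight of $f_2$ vanishes on $v$ and is positive on $[\OO_p]$. So it is a positive multiple of $\theta_0$ there. The points of the chart are therefore $(\theta_0+i\theta_1)$-semistable for all $i\gg0$, and they have $\kappa$ injective. By Lemmas \ref{slope}(1) and \ref{HM}, $\Phi^-$ sends them to Gieseker semistable sheaves.

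The same construction applies to $v_0$. Its chart contains infinitely many isomorphism classes, since $(a,b)/n$ is imaginary. Now apply Proposition \ref{transfer}(2).

Suppose next that $k=0$, so that $n=e$. By Proposition \ref{transfer}(2) for the system $(A^-,B^-)$, it suffices to show that $E=\Phi^-W$ is Gieseker semistable for every semistable $W$ of dimension vector $j(a,b)/e$, where $1\le j\le e$. We may assume that $W$ is stable. The sheaf $E$ has class $jv_0$ and is $\mu$-semistable by Lemma \ref{slope}(2). This settles the case $j=1$.

For $j\ge2$, add a one-dimensional space at the vertex $0$, with $\kappa\ne0$. This gives a sheaf $\tilde E\supset E$ of class $jv_0+[\OO_p]$. The new representation is $(\theta_0+i\theta_1)$-stable for $i\gg0$, where the forms are those of this class. As before, $\tilde E$ is Gieseker semistable. A destabilizing subsheaf of $E$ would have class $j'v_0+c[\OO_p]$ with $0<j'<j$ and $c\ge1$. Since $c/j'>1/j$, it would destabilize $\tilde E$ as well.
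\end{proof}

\subsection{The case of a single bundle}

\begin{prop}\label{casetwo}
If the algorithm on $Y$ ends with a single bundle $X$, then $v$ has a semistable chart.
\end{prop}

\begin{proof}
If $k=0$, apply Proposition \ref{transfer}(1) to $X^-$. Assume $k>0$. We run the algorithm again, now for sheaves on $\PP^2$. The lattice is
$$\Gamma=\ker\theta_1=\Z[\OO_p]\oplus\Z[X^-],$$
the slope is $\chi/\rk$, and stability is Gieseker stability, with $\OO_p$ counted as stable of slope $+\infty$. By Lemma \ref{truncate}, $(\OO_p\sh w,X^-)$ is a pair for $v$.

By (\ref{cut}), the general representation has $\kappa$ injective. So all later pairs consist of torsion free sheaves. All the torsion free sheaves that arise are $\mu$-semistable of slope $\mu$ and locally free on $Y$. Their discriminants lie between $\Delta(X^-)-1$ and $\Delta(X^-)$, because $\dim X_w\le\rk X$. In particular they are at least $\Delta-1\ge r+1$. Condition (E2) follows from Serre duality and (\ref{RR}).

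We claim that, for each pair that arises, $\Phi$ sends a semistable representation $W$ to a semistable sheaf, provided the class $v'$ of this sheaf has rank at most $r$. We may assume that both entries of the dimension vector are positive. For the first pair, semistability of $W$ forces $\kappa$ to be injective. If $\kappa$ is bijective, $\Phi W$ is a sum of copies of one $\mu$-stable sheaf. In all other cases, the set $S$ of representations that give torsion free sheaves has complement of codimension at least two. By Lemmas \ref{codim} and \ref{hartogs}, the complement of $\fU$ in $\fM^\mu(v')$ contains at most one prime divisor.

Choose a section $\Theta$ of a positive power of $L_{\theta_1}$ on $\fM^\mu(v')$ that is a $T$-eigenvector and is non-zero at $\Phi W$. Since $\theta_1$ vanishes on $\Gamma$, the restriction of $\Theta$ to $\fU$ is a $G^+$-invariant function on $S^+$. It is an eigenfunction of $\tau$ that is non-zero at a fixed point, so it comes from an invariant function on $S$. The Kronecker quiver has only constant invariants. Thus $\Theta$ has no zero on $\fU$. It does have zeros, because $L_{\theta_1}$ is not torsion in $\Pic M_H(v')$. So there is exactly one divisor in the complement of $\fU$, and $\Theta$ vanishes on it.

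Let $f$ be a semi-invariant of $K_m$ of positive weight with $f(W)\ne0$. For $i\gg0$, the product $f\Theta^i$ extends to a section of some $L_\theta$ on $\fM^\mu(v')$, where $\theta|_\Gamma$ is a positive multiple of the form $\theta_0$ of $v'$. The Harder--Narasimhan filtration of $\Phi W$ has its classes in $\Gamma$. Lemma \ref{HM} now proves the claim.

The claim gives (E1). It also allows us to conclude by Proposition \ref{transfer}. If the algorithm ends with a single sheaf we use case (1). If it ends with an imaginary pair we use case (2), with the chart of Proposition \ref{quiver}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
In every case we have found a semistable chart $[N/\GL_n]$ in which $N$ is a stably free bundle over a tower $S$ of graded sheaves. Equivariant vector bundles on a representation need not be trivial \cite{Sw}, so we must still show that $N\cong\Mat_n^g$.

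The sheaf at the origin of $S$ is $E^{\oplus n}$, where $E$ is a graded stable sheaf of class $v_0$ that is locally free on $Y$. Put $g'=\dim\Ext^1(E,E)_0$. Then $\dim S=g'n^2$, and the bundle $N$ has length $g-g'$.

\begin{lemma}\label{small}
We have $g'\le r^2\bigl(3+\sqrt{2r\Delta}\bigr)$.
\end{lemma}

\begin{proof}
The weight spaces of the sections of a graded torsion free sheaf, over an invariant open set, have dimension at most its rank. So the \v Cech complex of the standard cover gives $\dim H^1(\mathcal{H}om(E,E))_0\le3r^2$.

The sheaf $\mathcal{E}xt^1(E,E)$ is supported at $p$. By Bogomolov's inequality, $E$ has colength $c\le r\Delta$ in its double dual. Its stalk at $p$ therefore has a filtration whose $\rk E$ factors are ideals of colength at most $c$. An ideal of order $o$ in a two-dimensional regular local ring has colength at least $o(o+1)/2$, and it is generated by $o+1$ elements. Hence, in a minimal graded resolution $0\to P_1\to P_0\to E|_{\A^2}\to0$, the rank of $P_1$ is at most $r\sqrt{2c}$. The weight zero part of $\mathcal{E}xt^1(E,E)$ is a quotient of $\Hom(P_1,E)_0$, so its dimension is at most $r^2\sqrt{2c}$.
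\end{proof}

By (\ref{RR}) we have $g\ge2\Delta$. Since $n\le r$, we can choose $C(r)$ so large that
$$g-g'>g'n^2=\dim S .$$

Let $S'$ be any stage of the tower $S$, possibly $S$ itself. Let $\Lambda$ be the ring of equivariant endomorphisms of the bundle $S'\times\Mat_n$. It is a finite algebra over $\C[S']^{\GL_n}$, whose dimension is at most $\dim S$. Stably free bundles on $S'$ correspond to stably free $\Lambda$-modules, and length corresponds to rank. Bass's cancellation theorem \cite{Ba} says that, over a finite algebra over a commutative noetherian ring of dimension $\delta$, a stably free module of rank greater than $\delta$ is free.

Taking $S'=S$, we get $N\cong S\times\Mat_n^{g-g'}$. This is again a stably free bundle of length greater than $\dim S$, now over the preceding stage of the tower. So it is trivial over that stage. Descending the tower, we obtain $N\cong\Mat_n^g$.

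Thus $[\Mat_n^g/\GL_n]$ is open in $\fM^{ss}(v)$. Its preimage in the smooth variety of Beilinson modules that presents $\fM^{ss}(v)$ is affine, so its complement is a union of prime divisors $\mathfrak{D}_i$. By Lemma \ref{codim}, each $\mathfrak{D}_i$ meets the stable locus, and so defines a prime divisor $D_i$ on $M_H(v)$. Since $M_H(v)$ is locally factorial, $D_i$ is Cartier. Its preimage is a divisor that agrees with $\mathfrak{D}_i$ on the stable locus, and hence everywhere. Our open substack is therefore the full preimage of $M_H(v)\setminus\bigcup D_i$. Passing to good quotients gives
$$M_H(v)\setminus\textstyle\bigcup D_i\cong\Mat_n^g\git\GL_n .$$
The group $\mathrm{PGL}_n$ is connected and has no characters. So the ring of invariants is factorial, and its units are constant. It follows that the $D_i$ form a basis of $\Pic M_H(v)\cong\Z^2$. This proves (1).

For (2), the case $n=1$ of (1) gives an open affine space. In general, let $\omega$ be the Brauer class of the gerbe of stable sheaves. By (1), its restriction to the generic point is, up to sign, the class of the generic division algebra of degree $n$, which has index and exponent $n$. By purity, $\omega$ extends to every smooth open subset of $M_H(v)$. The Brauer group of affine space is zero, so an open affine space forces $n=1$.

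On a torus, every Brauer class is a sum of symbols $\sum_i(x_i,y_i)_{n_i}$ in suitable coordinates, with $n_{i+1}$ dividing $n_i$ \cite{Ma}. Its index is $\prod n_i$ and its exponent is $n_1$. So an open torus forces the generic division algebra to be a single symbol algebra, and in particular cyclic. By Amitsur's specialization method \cite{Am}, every division algebra of degree $n$ over a field containing $\C$ would then be cyclic. This fails when $n$ is not squarefree: a product of generic symbols of prime degrees over an iterated Laurent series field has no cyclic subfield of degree $n$. \qed

\begin{remark}
For $n=1$, every tower is an affine space by the Quillen--Suslin theorem. So Lemma \ref{small} and the last enlargement of $C(r)$ are needed only for $n>1$.
\end{remark}

\section{Some examples}

\subsection{Degree zero}
Here $X=\OO$, and every weight $w\le0$ is low. The truncations of $\OO$ are the monomial ideals $I_c$, obtained by discarding the $c$ monomials of highest weight.

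For $v=(n,0,-nc)$ we have $k=0$, and the chart is the representation $\Ext^1(I_c,I_c)\otimes\Mat_n$. No cancellation is needed. So for $c\ge n+1$, the space $M_H(n,0,-nc)$ is a compactification of the variety of $2c$-tuples of $n\times n$ matrices up to conjugation, with $I_c^{\oplus n}$ as the zero tuple.

For $v=(r,0,-c_2)$ with $r\ge2$ and $\gcd(r,c_2)=1$, the first step in Proposition \ref{casetwo} produces shifts of $I_c$ and $I_{c+1}$, where $c=\lfloor c_2/r\rfloor$. The only bound used is $\Delta\ge r+2$. Hence $M_H(v)$ contains an open affine space as soon as $c_2\ge r(r+2)$.

\subsection{Rank two and odd degree}
For $(r,c_1)=(2,1)$, the algorithm on $Y$ takes one step. It produces the extension of $\OO(1)$ by $\OO$ with class $x^{-1}y^{-1}$, which is the restriction of $T_{\PP^2}(-1)$. After a shift its generators at $p$ have weights $\alpha$ and $\beta$, so every $w$ with $X_w\ne0$ is low.

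All subsheaves of finite colength of $T_{\PP^2}(-1)$ are $\mu$-stable, so no lower bound on $\Delta$ is needed. The graded sheaves $\Phi^-W$ of class $v$ are parametrized by the Grassmannian of $k$-planes in $X_w$, which is a point or $\PP^1$. Every non-empty moduli space of rank two and odd degree therefore contains an open affine space.

\begin{thebibliography}{ABCH}

\bibitem[Am]{Am} S. A. Amitsur, \emph{On central division algebras}, Israel J. Math. 12 (1972).

\bibitem[ABCH]{ABCH} D. Arcara, A. Bertram, I. Coskun and J. Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland stability}, Adv. Math. 235 (2013).

\bibitem[Ba]{Ba} H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES 22 (1964).

\bibitem[Be]{Bel} P. Belmans, \emph{The generic division algebra of degree 5 has rational center}, arXiv:2612.01836.

\bibitem[BPT]{BPT} P. Belmans, G. Petrella and S. Torres, \emph{Brauer groups of resolved quiver moduli via gerbes}, arXiv:2607.06164.

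\bibitem[BMW]{BMW} A. Bertram, C. Martinez and J. Wang, \emph{The birational geometry of moduli spaces of sheaves on the projective plane}, Geom. Dedicata 173 (2014).

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BF]{BF} M. Boos and H. Franzen, \emph{Weight spaces and attracting sets for torus actions on quiver moduli}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem[CHW]{CHW} I. Coskun, J. Huizenga and M. Woolf, \emph{The effective cone of the moduli space of sheaves on the plane}, J. Eur. Math. Soc. 19 (2017).

\bibitem[D]{D} J.-M. Dr\'ezet, \emph{Groupe de Picard des vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\C)$}, Ann. Inst. Fourier 38 (1988).

\bibitem[DLP]{DLP} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

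\bibitem[ES]{ES} G. Ellingsrud and S. A. Str\o mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987).

\bibitem[HiL]{HiL} A. Hirschowitz and Y. Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. 297 (1993).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra 78 (1982).

\bibitem[Kat]{Kat} P. I. Katsylo, \emph{Birational geometry of moduli varieties of vector bundles over $\PP^2$}, Math. USSR Izv. 38 (1992).

\bibitem[Ki]{K} A. D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[KW]{KW} R. Kinser and T. Weist, \emph{Tree normal forms for quiver representations}, Doc. Math. 24 (2019).

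\bibitem[LZ]{LZ} C. Li and X. Zhao, \emph{Birational models of moduli spaces of coherent sheaves on the projective plane}, Geom. Topol. 23 (2019).

\bibitem[Ma]{Ma} A. R. Magid, \emph{Brauer groups of linear algebraic groups with characters}, Proc. Amer. Math. Soc. 71 (1978).

\bibitem[R]{Ri} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976).

\bibitem[S1]{Sch0} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem[S2]{Sch1} A. Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, Indag. Math. 12 (2001).

\bibitem[S3]{Sch2} A. Schofield, \emph{Birational classification of moduli spaces of vector bundles over $\PP^2$}, Indag. Math. 12 (2001).

\bibitem[Sw]{Sw} G. W. Schwarz, \emph{Exotic algebraic group actions}, C. R. Acad. Sci. Paris 309 (1989).

\bibitem[W]{W} T. Weist, \emph{Localization in quiver moduli spaces}, Represent. Theory 17 (2013).

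\end{thebibliography}
\end{document}
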